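# A logspace normal form for the four-strand braid group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a normal form for the braid group $B_4$ which can be computed in logarithmic space. This solves a problem left open by Elder and Kalka, who had treated $B_3$. The construction also gives logspace normal forms for $\mathrm{Aut}(F_2)$ and for the mapping class groups of the five-punctured sphere and the twice-punctured torus. The case of five or more strands is not settled here.

## 1. Introduction

Artin's braid group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations
$$\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1),\qquad \sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j\quad(|i-j|=1).$$
Garside [Ga] solved its word problem by means of a normal form. Thurston [Ep, Chapter 9] refined this to a form which, for fixed $n$, is computed in quadratic time. His algorithm keeps a complete intermediate form in memory and revises it as each letter is read.

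Much less memory is needed to compare two braids. Lipton and Zalcstein [LZ] proved that a finitely generated linear group in characteristic zero has its word problem in logarithmic space. Braid groups are linear, by Krammer [Kr] for $n=4$ and by Bigelow [Bi] for all $n$. However, a test for equality does not select one word from each class.

Following Elder, Elston and Ostheimer [EEO], say that a finitely generated group has a *logspace normal form* if there is a map $f$ from words to words such that:

- $f(w)$ represents the same element as $w$;
- $f(w)$ depends only on that element;
- $f$ is computed by a deterministic machine with read-only input, write-only output and $O(\log|w|)$ bits of work space.

It is proved in [EEO] that this property is independent of the finite generating set, that free groups have it, and that it passes to subgroups and supergroups of finite index. Diekert, Kausch and Lohrey [DKL] established it for right-angled Artin groups. Elder and Kalka [EK] established it for $B_3$ and for linear Garside groups of spindle type. They then turned to $B_4$, and showed that the normal form coming from an HNN decomposition is too long to be computed in logspace. They left open the problem of finding a unique form which can be so computed [EK, §5].

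We prove that **$B_4$ has a logspace normal form** (Theorem 4.4).

Modulo its center, $B_4$ is an extension of $SL_2(\mathbb Z)$ by a free group. A short braid word can represent an exponentially long element of that free group. We picture the braid as a path in the plane which avoids the lattice $\mathbb Z^2$, and pull the path tight. The result is a chain of straight segments between lattice points, and our normal form records how it turns at each joint. The segments may be exponentially long, so their coordinates cannot be stored. Three facts overcome this.

1. Each segment is short in one of the lattice bases which arise from prefixes of the input. So we never need the Euclidean algorithm on long integers.
2. In that basis the segment is close to a corner of the original path, or to a crossing of the lines through two of its pieces. So it can be named with $O(\log|w|)$ bits.
3. Whether a named segment is the next one in the chain can be decided by counting crossings modulo two.

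In §2 we set up the geometry and convert geometric data into words. In §3 we prove the first two facts, which are the heart of the matter. In §4 we prove the third and give the algorithm. In §5 we treat some related groups.

**Remark 1.1.** Tightening a path in a universal cover is a standard device in computational geometry; see Hershberger and Snoeyink [HS]. Chains of saddle connections were used by Dowdall, Durham, Leininger and Sisto [DDLS] to study the coarse geometry of extensions of Veech groups, which are close relatives of our group. We borrow these viewpoints but no results from those papers. Our normal form is not Garside's, and we make no claim about the space needed to compute his.

## 2. An affine model for $B_4$

Let $X=\mathbb R^2\setminus\mathbb Z^2$. Its universal cover $\tilde X$ is also the universal cover of the punctured torus $X/\mathbb Z^2$. The unit squares of the plane lift to squares which are glued along their sides in the pattern of a tree. Restoring their corners gives a simply connected square complex $Y$.

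We call the corners *cusps* and the other points *regular*. The covering map extends to a map $Y\to\mathbb R^2$, written $z\mapsto\bar z$. A point $z$ is *rational* if $\bar z\in\mathbb Q^2$. The link of a cusp is a line, so directions at a cusp are measured by an angle $\theta\in\mathbb R$ which is not reduced modulo $2\pi$.

Since the links contain no loops, $Y$ is CAT(0) [BH, Chapter II.5]. Thus any two points are joined by a unique geodesic, and local geodesics are geodesics.

A *chord* is a straight segment of $Y$ which joins two cusps and has no cusp in its interior. The *direction* of an oriented chord is the primitive vector of $\mathbb Z^2$ to which it projects. The geodesic between two cusps is a finite chain of chords.

**Lemma 2.1.** *Let $f$ be an oriented chord.*

(I) *$Y\setminus f$ has two components, the left and right sides of $f$.*

(II) *If a geodesic crosses $f$ transversely at a regular point interior to both, then its ends lie on different sides of $f$.*

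(III) *Suppose $f$ begins at $Q$, and the geodesic from $Q$ to $P\ne Q$ leaves $Q$ at an angle $\theta\neq\theta(f)$. Then $P$ is on the left of $f$ if $\theta>\theta(f)$, and on the right if $\theta<\theta(f)$.*

**Proof.** The interior of $f$ is a properly embedded line in the plane $\tilde X$. A cusp not on $f$ has a connected punctured neighborhood which misses $f$. This gives (I).

The chord $f$ is a geodesic, and two geodesics with two common points share the segment between them. So in (II) and (III) the geodesic meets $f$ only once, and the assertions can be read off near that point. ∎

Let $G$ be the group of homeomorphisms of $Y$ which cover a map $x\mapsto Ax+b$ with $A\in SL_2(\mathbb Z)$ and $b\in\mathbb Z^2$. Write $L(g)=A$. The kernel $F$ of $L$ is the fundamental group of the punctured torus, which is free of rank two.

By Nielsen's theorem $\mathrm{Out}(F_2)=GL_2(\mathbb Z)$. Hence conjugation on $F$ identifies $G$ with the subgroup of index two in $\mathrm{Aut}(F_2)$ which acts on homology with determinant $1$. Dyer, Formanek and Grossman [DFG] proved that this subgroup is $B_4$ modulo its center. Thus
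$$G\cong B_4/\langle\Delta^2\rangle,\qquad \Delta^2=(\sigma_1\sigma_2\sigma_3)^4. \tag{1}$$

Fix a square of $Y$ over $[0,1]^2$. Let $o$ be its center, $P_0$ its corner over the origin, and $e_0$ its bottom side, oriented away from $P_0$. Put $\theta(e_0)=0$. Let $D$ be the set of regular points of this square which lie over $[0,1)^2$. Then $D$ is a fundamental domain for the action of $F$ on regular points.

We use four generators of $G$. The elements $\xi,\eta\in F$ carry our square to its right and upper neighbors. The elements $\alpha,\beta$ fix its bottom and left sides, respectively, point by point, and have linear parts
$$L(\alpha)=U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad L(\beta)=V=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
Until Theorem 4.4, all words are in these generators and their inverses.

The group $G$ is transitive on oriented chords. The stabilizer of $e_0$ is $\langle\alpha\rangle$, because a nontrivial element of $F$ fixes no regular point.

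We use the following facts about logspace computation.

- Logspace functions are closed under composition. An intermediate output of polynomial length is not stored, but is recomputed when needed.
- Sums, products, comparisons and integer parts of fractions written in binary are computable in logspace [CDL, HAB]. So is the product of a list of $2\times2$ integer matrices: work modulo small primes and convert to binary by [CDL]. We never reduce fractions to lowest terms.
- The word problem of $G$ is in logspace. Indeed, lift a word to $B_4$ and let $c$ be the exponent sum of the lift. The word is trivial in $G$ exactly when $12\mid c$ and the lift equals $(\Delta^2)^{c/12}$. Now apply [Kr] and [LZ].

A *frame* is a pair $(z,A)$ with $z$ a regular point and $A\in SL_2(\mathbb Z)$. There is a unique $g\in G$ with $L(g)=A$ and $g^{-1}z\in D$. We denote it by $[z,A]$. Note that $[o,I]=1$ and
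$$[gz,L(g)A]=g\,[z,A]. \tag{2}$$

An *itinerary* is a sequence of frames with rational points, in which each frame $(z',A')$ is obtained from its predecessor $(z,A)$ by one of two moves:

(a) $z'=z$ and $A'=AS$, where $S\in\{U^{\pm1},V^{\pm1}\}$;

(b) $A'=A$, the points $z,z'$ are joined by a straight segment of regular points, and the entries of $A^{-1}(\bar z'-\bar z)$ have absolute value at most $1$.

**Lemma 2.2.** *Given the list of pairs $(\bar z,A)$ of an itinerary from $(z_0,A_0)$ to $(z_r,A_r)$, one can compute in logspace a word for $[z_0,A_0]^{-1}[z_r,A_r]$.*

**Proof.** It suffices to treat one move. By (2) we may assume that $A=I$ and $z\in D$. This replaces $\bar z$ by the fractional part of $A^{-1}\bar z$, which we can compute.

In move (b) the segment passes through a bounded number of translates of $D$, never through a corner. The sides which it crosses spell the required word in $\xi^{\pm1},\eta^{\pm1}$.

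In move (a) we need $[z,S]$. The integer part of $S^{-1}\bar z$ takes finitely many values. The points of $D$ with a given value form a convex set lying over one cell $S([0,1)^2+k)$, so they lie in a single $gD$ with $L(g)=S$. Hence $[z,S]$ can be read from a fixed finite table. ∎

For each letter $s$, fix a path $p_s$ from $o$ to $so$ which avoids the cusps and consists of horizontal and vertical segments, with rational ends and of length at most $1/2$. Let $p_0$ be the path in our square from $P_0$ to $o$ which runs halfway along $e_0$ and then upward.

Given a word $w=s_1\cdots s_\ell$, put
$$g_i=s_1\cdots s_i,\qquad A_i=L(g_i),\qquad P=g_\ell P_0 .$$
The *trace* of $w$ is the path which follows $p_0$, then the paths $g_{i-1}p_{s_i}$ in order, and finally $g_\ell p_0$ backward. It runs from $P_0$ to $P$ and meets cusps only at its two ends.

We call the segments of the trace *steps* and denote their number by $m$. Thus $\ell+4\le m=O(\ell+1)$. The columns of $A_0,\dots,A_\ell$ are the *visited vectors*. Each step has displacement $\lambda d$, where $|\lambda|\le 1/2$ and $d$ is a column of the matrix $A_i$ in use at that point. We call $d$ the direction of the step.

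**Corollary 2.3.** *Given $w$, an index $k$, a step, and the projection of a rational regular point $z$ on that step, one can compute in logspace a word for $[z,A_k]$.*

**Proof.** Start at $(o,I)$ and follow the trace to $z$, changing the matrix from $A_{i-1}$ to $A_i$ at the point $g_io$. Then stay at $z$, and read letters of $w$ forward or backward until the matrix is $A_k$. This is an itinerary. ∎

**Proposition 2.4.** *Given $w$ such that $P$ is not an end of $e_0$, one can decide in logspace on which side of $e_0$ the cusp $P$ lies.*

**Proof.** Count the regular points of $e_0$ as belonging to the left side, which contains $o$. Follow the trace from $o$ to $P$. A step changes sides exactly when both of the following hold:

- just one of its ends has negative second coordinate;
- its point $z$ over the horizontal axis lies on $e_0$.

The second condition says that $\bar z\in(0,1)\times\{0\}$ and $[z,I]=1$. We test it using Corollary 2.3 with $k=0$ and the word problem. It remains to count these steps modulo two. ∎

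## 3. Locating the geodesic

Fix a word $w$, with the notation above. By *the geodesic* we mean the geodesic from $P_0$ to $P$, with its chords oriented toward $P$. Our aim is to list polynomially many chords which include all of these.

Let $v$ be a primitive vector and choose $v'\in\mathbb Z^2$ with $\det(v,v')=1$. The *$v$-slope* of a vector $x=av+bv'$ with $b\ne0$ is $s_v(x)=a/b$. Changing $v'$ shifts all $v$-slopes by an integer, and every integer shift arises in this way. Differences of slopes are intrinsic:
$$|s_v(x)-s_v(y)|=\frac{|\det(x,y)|}{|\det(v,x)|\,|\det(v,y)|}. \tag{3}$$

**Lemma 3.1.** *For every primitive $v$, the $v$-slopes of the visited vectors not parallel to $v$ lie in an interval of length $\ell+1$. In particular, $v'$ can be chosen so that they lie in $[-m,m]$.*

**Proof.** Each letter either leaves the matrix unchanged, or keeps one column $c$ and replaces the other column $c'$ by $c'\pm c$. So there are at most $\ell+2$ visited vectors.

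Discard those parallel to $v$, and join two of the others when their determinant is $\pm1$. The resulting graph is connected, since even when $c$ is discarded, $c'$ is joined to $c'\pm c$. By (3), the slopes at the ends of an edge differ by at most $1$. ∎

The next lemma is the source of all our estimates. The trace must meet every chord which crosses the geodesic, and it has only $m$ steps with which to do so.

**Lemma 3.2.** *Let $e$ be a chord of the geodesic, with direction $u$. Let $v$ be primitive and let $k\geq1$ be an integer with $|\det(u,v)|\ge km+2$. Then some step meets a chord parallel to $v$ which crosses $e$, and has a direction $d$ satisfying*
$$|\det(v,d)|\ge 2k,\qquad |s_v(d)-s_v(u)|\le 2/k .$$

**Proof.** The interior of $\bar e$ crosses $|\det(u,v)|-1\geq km+1$ lattice lines parallel to $v$. None of the crossing points is a lattice point, since $u$ is primitive. So $e$ is crossed by at least $km+1$ chords parallel to $v$, lying over distinct lines.

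By Lemma 2.1(II) the trace meets all of these chords. Hence one step meets at least $k+1$ of them, and two of those lie over lines which are $j\ge k$ apart.

Use coordinates $(a,b)$ for $av+bv'$. Along the step, $b$ changes by at least $j$ and at most $|\det(v,d)|/2$. This gives the first inequality. On each of the two chords, the points where $e$ and the step meet it have the same $b$, and their values of $a$ differ by at most $1$. Therefore $j\,|s_v(d)-s_v(u)|\le2$. ∎

Put $K=5m^2$.

**Lemma 3.3.** *Let $u$ be the direction of a chord of the geodesic, let $d$ be visited, and let $v$ be a primitive vector parallel to neither. Then $|s_v(u)-s_v(d)|\le K$.*

**Proof.** Choose $v'$ as in Lemma 3.1 and write $u=av+bv'$. Since $4m^2+1+m\le K$, it suffices to prove $|a/b|\le4m^2+1$. This is clear if $|a|\le 4m^2+1$.

Otherwise apply Lemma 3.2 to $v'$, with $k=4m$. We obtain a visited vector $d'=a'v+b'v'$ with
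$$|a'|\ge8m,\qquad |b'/a'-b/a|\le 1/(2m).$$
Since $d'$ is primitive and $|a'|>1$, it is not parallel to $v$. Hence $|b'/a'|\ge1/m$. It follows that $|b/a|\ge1/(2m)$, that is, $|a/b|\le2m$. ∎

Call a point of the plane a *landmark* if it is an end of a projected step, or the intersection of the lines through two non-parallel projected steps. Each landmark is specified by $O(\log m)$ bits, and its coordinates are computable in logspace. Put $M=(3m)^{20}$.

**Proposition 3.4.** *Let $e$ be a chord of the geodesic, with initial cusp $Q$ and direction $u$. There are a matrix $C=(u\ \ u')\in SL_2(\mathbb Z)$, an index $k$ and a landmark $z$ such that all entries of*
$$A_k^{-1}C\qquad\text{and}\qquad A_k^{-1}(\bar Q-z)$$
*have absolute value at most $M$.*

**Proof.** Choose $u'$ so that the $u$-slopes of the visited vectors lie in $[-m,m]$. Let $\|\cdot\|$ be the maximum norm in the basis $u,u'$, and call $|\det(u,x)|$ the *height* of $x$. A visited vector of height $h\ge1$ has norm at most $mh$, and one of height $0$ has norm $1$.

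Put $N=K(4m+2)$, so that $N\le25m^3$. We shall find $k$ and $z$ such that
$$\text{both columns of }A_k\text{ have height}\le mN^2,\qquad \|z-\bar Q\|\le5m^3N^3. \tag{4}$$
This suffices. The matrix $C^{-1}A_k$ then has determinant $1$ and entries bounded by $m^2N^2$, so the entries of its inverse have the same bound. The entries of $A_k^{-1}(\bar Q-z)$ are then bounded by $10m^5N^5\le M$.

The lattice segment from $\bar Q-u'$ to $\bar Q+u+u'$ passes through the midpoint of $\bar e$. It lifts to a chord $f$ which crosses $e$. By Lemma 2.1(II), some step $\sigma$ meets $f$ at a point $z_1$, and $\|\bar z_1-\bar Q\|\le1$. Let $d$ be the direction of $\sigma$.

*Case 1: $d$ has height at most $N$.* Let $A_k$ be a matrix which has $d$ as a column, and let $c$ be its other column. If $d$ is parallel to $u$, then $c$ has height $1$. Otherwise Lemma 3.3 with $v=d$, together with (3), gives
$$\frac{|\det(u,c)|}{|\det(u,d)|}=|s_d(u)-s_d(c)|\le K.$$
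So $c$ has height at most $KN\le mN^2$. An end $z$ of $\bar\sigma$ satisfies $\|z-\bar Q\|\le1+mN$. This proves (4).

*Case 2: $d$ has height greater than $N$.* Put $s=s_u(d)$. By Dirichlet's approximation theorem there are coprime integers $p,q$ with
$$1\le q\le N,\qquad |qs-p|\le1/N.$$
The primitive vector $v=pu+qu'$ has height $q\le N$, so it is parallel to neither $u$ nor $d$. Also $\|v\|\le mN+1$. By (3) and Lemma 3.3,
$$\frac Nq\le\frac1{q\,|qs-p|}=|s_v(u)-s_v(d)|\le K .$$
Hence $q\ge4m+2$, and Lemma 3.2 applies to $v$ with $k=4$. It gives a second step $\sigma'$, with direction $d'$, such that
$$|s_v(d')-s_v(u)|\le1/2.$$
This step meets a chord parallel to $v$ which crosses $e$. So it contains a point $z_2$ with $\|\bar z_2-\bar z_1\|\le mN+3\le2mN$.

We claim that $\sigma$ and $\sigma'$ are far from parallel. Either $d'$ is parallel to $u$, or it has a slope $s'=s_u(d')$. In the latter case (3) gives $|s'-p/q|\ge2/q^2$. Since $|s-p/q|\le1/q^2$, we obtain
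$$|s-s'|\ge1/N^2. \tag{5}$$

In both cases the two projected lines meet at a landmark
$$z=\bar z_1+t(su+u').$$
If $d'$ is parallel to $u$, then $|t|\le2mN$. Otherwise $|t|\,|s-s'|\le(1+m)\cdot2mN$, so $|t|\le4m^2N^3$ by (5). Since $|s|\le m$, the second half of (4) follows.

It remains to find $k$. If some visited vector is parallel to $u$, take a matrix which has it as a column. Its columns have heights $0$ and $1$.

Suppose there is no such vector, so that (5) holds. Consecutive matrices share a column. Hence $d$ and $d'$ are connected by a chain of at most $\ell+1\le m$ pairs, each consisting of the two columns of some $A_k$. If such a pair has heights $h,h'$, then its $u$-slopes differ by $1/(hh')$, by (3). By (5), one of the pairs has $hh'\le mN^2$. This proves the first half of (4). ∎

Proposition 3.4 locates $\bar e$ in the plane. To find the correct lift, we use once more the step which meets $f$.

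**Proposition 3.5.** *From $w$ one can compute in logspace a list of words such that every chord of the geodesic is $he_0$ for some word $h$ in the list.*

**Proof.** Run through all tuples $(\sigma,z,k,B,r)$, where

- $\sigma$ is a step, $z$ is a landmark and $0\le k\le\ell$;
- $B\in SL_2(\mathbb Z)$ has entries bounded by $M$;
- $r\in\mathbb Z^2$ has entries bounded by $M+1$.

Such a tuple occupies $O(\log m)$ bits. Put
$$C=(u\ \ u')=A_kB,\qquad x=A_k\big(\lfloor A_k^{-1}z\rfloor+r\big).$$
Discard the tuple unless $\bar\sigma$ meets the open segment $J$ from $x-u'$ to $x+u+u'$. Otherwise let $z_1\in\sigma$ lie over the midpoint of $\bar\sigma\cap J$. It is rational and regular.

Compute a word for $[z_1,A_k]$ by Corollary 2.3. The subtractive Euclidean algorithm, applied to the short entries of $B$, writes $B$ as a word of length $O(M)$ in $U^{\pm1},V^{\pm1}$. This gives an itinerary from $(z_1,A_k)$ to $(z_1,C)$.

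One move of type (b), along the lift of $J$ through $z_1$, then leads to the point $y$ over $x+u/2$. Output the word for $h=[y,C]$ supplied by Lemma 2.2. The point $h^{-1}y$ is the midpoint of $e_0$, so $he_0$ is the chord through $y$ with direction $u$.

Now let $e$ be a chord of the geodesic. By Proposition 3.4 we can choose $z,k,B,r$ so that $u$ is its direction and $x=\bar Q$. Let $f$ be the lift of $\overline J$ through the midpoint of $e$, and choose a step $\sigma$ which meets $f$.

By Lemma 2.1(II), neither $P_0$ nor $P$ lies on $f$. So $\sigma$ meets $f$ in one regular point or lies in its interior. In either case $z_1\in f$. Hence $y$ is the midpoint of $e$, and $he_0=e$. ∎

## 4. The normal form and the algorithm which computes it

Let $H$ be the stabilizer of $P_0$ in $G$. It contains $\alpha$ and $\beta$. The intersection $H\cap F$ is generated by an element $\gamma$ which adds $2\pi$ to angles at $P_0$. Let $\iota\in G$ reverse $e_0$. Fix words for $\gamma$ and $\iota$.

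The group $SL_2(\mathbb Z)$ is virtually free, so by [EEO] it has a logspace normal form $\nu$ in the generators $U,V$. Let $\hat\nu$ be obtained from $\nu$ by writing $\alpha,\beta$ in place of $U,V$. Every $k\in H$ has a unique expression
$$k=\hat\nu(L(k))\,\gamma^t,\qquad t\in\mathbb Z.$$
We call this the *canonical word* of $k$.

**Lemma 4.1.** *Given a word for $k\in G$, one can decide in logspace whether $k\in H$, and if so compute its canonical word.*

**Proof.** Compute a word $w'$ for $\hat\nu(L(k))^{-1}k\in F$. Then $k\in H$ exactly when $w'$ represents a power $\gamma^t$.

In that case the points $o$ and $\gamma^to$ are seen from $P_0$ at angles $\pi/4$ and $\pi/4+2\pi t$. By Lemma 2.1(III), they are separated by $|t|$ of the chords $\gamma^je_0$. These chords are distinct lifts of one lattice segment, so a step without cusps meets at most one of them. Hence $|t|$ is at most the number of steps in the trace of $w'$. Try all such $t$, using the word problem. ∎

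For an oriented chord $e$, let $h(e)$ be the element with $h(e)e_0=e$ whose linear part has columns $c_1,c_2$ satisfying
$$0\le c_1\cdot c_2<|c_1|^2 .$$
It exists and is unique, because the stabilizer of $e_0$ is $\langle\alpha\rangle$, and right multiplication by $\alpha$ adds $c_1$ to $c_2$.

**Lemma 4.2.** *Given a word $h$, one can compute in logspace a word for $h(he_0)$.*

**Proof.** Let $c_1,c_2$ be the columns of $L(h)$. The required element is $h\alpha^t$, where $t=-\lfloor c_1\cdot c_2/|c_1|^2\rfloor$. We need only check that $t$ is small.

Measure $c_1$-slopes using the basis $c_1,\ c_2+tc_1$. Then $c_2$ has slope $-t$. Let $x=ac_1+b(c_2+tc_1)$ be a standard basis vector with $b\ne0$. Taking the scalar product with $c_1/|c_1|^2$ gives $|a+b\rho|\le1$ for some $\rho\in[0,1)$. Hence $|a/b|\le2$.

Both $x$ and $c_2$ are visited by the word $h$. Lemma 3.1, applied to that word, gives $|t|\le|h|+3$. ∎

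**Definition.** Let $g\in G$, let $e_1,\dots,e_r$ be the chords of the geodesic from $P_0$ to $gP_0$, and put $h_j=h(e_j)$. Set
$$k_0=h_1,\qquad k_j=(h_j\iota)^{-1}h_{j+1}\quad(0<j<r),\qquad k_r=(h_r\iota)^{-1}g .$$
If $r=0$, set $k_0=g$. Since $h_j\iota P_0$ is the terminal cusp of $e_j$, every $k_j$ lies in $H$, and
$$g=k_0\,\iota\,k_1\,\iota\cdots\iota\,k_r. \tag{6}$$
The *normal form* of $g$ is (6), with each $k_j$ written as its canonical word. It depends only on $g$.

To compute it we must recognize the chords of the geodesic, in order, among the candidates of Proposition 3.5.

**Lemma 4.3.** *Suppose we are given words $w$ and $h$ such that $Q=hP_0$ lies on the geodesic from $P_0$ to $P$ and differs from $P$. One can decide in logspace whether $he_0$ is the chord $e^*$ by which the geodesic leaves $Q$.*

**Proof.** Put $R=K+|h|+2$, where $K$ is the constant of §3 for $w$. Consider the words
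$$h_+=h\,\alpha^{R-1}\beta,\qquad h_-=h\,\alpha^{1-R}\beta^{-1},$$
and the chords $e=he_0$ and $e^\pm=h_\pm e_0$, all of which begin at $Q$. The chords $h^{-1}e^\pm$ have directions $(R,\pm1)$ and angles $\pm\arctan(1/R)$.

Let $v,v'$ be the columns of $L(h)$, and use this basis to measure $v$-slopes. Elements of $G$ preserve the order of angles. Therefore $\theta(e^-)<\theta(e)<\theta(e^+)$, and every chord at $Q$ other than $e$ whose angle lies in $[\theta(e^-),\theta(e^+)]$ has a direction with finite $v$-slope of absolute value at least $R$.

Suppose the direction $u^*$ of $e^*$ is not parallel to $v$. Take a standard basis vector $x$ not parallel to $v$. It is visited by both $h$ and $w$. Lemma 3.1 for $h$ gives $|s_v(x)|\le|h|+1$, and Lemma 3.3 for $w$ then gives $|s_v(u^*)|<R$.

Consequently either $e^*=e$, or $\theta(e^*)$ lies outside $[\theta(e^-),\theta(e^+)]$. By Lemma 2.1(III), $P$ lies on neither of $e^\pm$. Moreover $e^*=e$ exactly when $P$ is on the right of $e^+$ and on the left of $e^-$. These two conditions are decided by applying Proposition 2.4 to $h_+^{-1}w$ and $h_-^{-1}w$. ∎

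**The algorithm.** We are given a word $w$ for $g\in G$. We maintain a word $q$ such that $qP_0$ is the cusp of the geodesic reached so far. At first $q$ is empty.

1. Use Lemma 4.1 to test whether $q^{-1}w\in H$. If so, output its canonical word and stop.
2. Otherwise search the list of Proposition 3.5 for a word $h$ such that $q^{-1}h\in H$ and $he_0$ passes the test of Lemma 4.3. Such a word exists, and $e=he_0$ is the next chord of the geodesic.
3. Compute $h(e)$ by Lemma 4.2. Output the canonical word of $q^{-1}h(e)$, followed by $\iota$.
4. Replace $q$ by $h(e)\iota$ and return to step 1.

The output is the normal form (6). The word $q$ is never stored. It is determined by the position of $h$ in the list, and can be recomputed from that position and $w$.

Thus the algorithm stores only the previous position and the position now being tested. Each operation is a composition of a bounded number of logspace functions on words of polynomial length. The total work space is $O(\log|w|)$.

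**Theorem 4.4.** *The groups $G$ and $B_4$ have logspace normal forms.*

**Proof.** We have just proved this for $G$. Given a braid word $b$, translate it letter by letter into a word for its image in $G$, using (1), and compute the normal form of that image. Replace each letter of the result by a fixed braid word which lifts it. This gives a braid word $b'$ which depends only on the image of $b$ in $G$.

In $B_4$ we have $b=b'(\Delta^2)^t$, where $12t$ is the exponent sum of $b$ minus that of $b'$. Output $b'(\Delta^2)^t$. This word depends only on the braid, and is computed in logspace. ∎

## 5. Related groups

**Corollary 5.1.** *The following groups have logspace normal forms:*

(I) *$\mathrm{Aut}(F_2)$;*

(II) *the mapping class groups of the five-punctured sphere and of the twice-punctured torus;*

(III) *the Artin groups of types $B_3$, $\tilde A_2$ and $\tilde C_2$.*

**Proof.** The group $G$ has index two in $\mathrm{Aut}(F_2)$. By the Birman exact sequence it is the pure mapping class group of the twice-punctured torus. By (1) it is also the stabilizer of a puncture in the mapping class group of the five-punctured sphere [FM].

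The Artin group of type $B_3$ has finite index in the braid group $B_4$. Those of types $\tilde A_2$ and $\tilde C_2$ have finite index in the mapping class group of the five-punctured sphere [CC]. Apply Theorem 4.4 and the invariance under finite index proved in [EEO]. ∎

**Remark 5.2.** We used the plane in an essential way. The position of a point relative to any visited basis is found by taking a fractional part, and two non-parallel lines determine a point. We know of no substitute for these operations when the linear action on a torus is replaced by the action of a larger braid group. Whether $B_n$ has a logspace normal form for $n\ge5$ remains open.
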